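# The Unavoidable Cost of Tie-Breaking in Large School Choice Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** When school priorities are coarse, Deferred Acceptance must break ties, and its outcome can then be Pareto dominated by another stable matching. We determine the size of this loss in large balanced markets with random preferences. Suppose each of $n$ students has priority at about $d$ schools and priorities are dispersed across the market. Single tie-breaking then raises the average rank by $\log d+O(\log\log n)$ relative to the best stable Pareto improvement. Up to the same error, no tie-breaking rule loses less, even one tailored to the priority structure. Multiple tie-breaking loses $\log n+O(\log\log n)$.

## 1. Introduction

School districts rarely rank applicants strictly. They favour a few students at each school and leave everyone else tied. To run the student-proposing Deferred Acceptance algorithm (DA), they resolve ties with a lottery that ignores reported preferences, which keeps the mechanism strategy-proof.

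The lottery has a price. DA protects artificial priorities as carefully as real ones, so its outcome may be Pareto dominated by a matching that respects every real priority (Erdil and Ergin, 2008). In New York City, about 1,500 students a year could be helped in this way (Abdulkadiroğlu, Pathak and Roth, 2009). Two questions have lacked a theoretical answer: *how large is this loss in a large market*, and *can a better tie-breaking rule reduce it*?

We answer both in the standard random market, with $n$ students, $n$ seats and uniformly random preferences. We measure the loss by the reduction in average rank that a stable Pareto improvement can achieve. The answer depends on one parameter, the number $d$ of schools at which a student has priority.

Our first result is a lower bound for all rules at once. When priorities are dispersed, every tie-breaking rule loses at least $\log d-O(\log\log n)$ ranks per student (Theorem 1). The rule may correlate its lotteries in any way and may depend on the priority structure.

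The reason is as follows. DA's average rank is about $\log n$ under every rule, because the algorithm continues until the last empty seat is found. Priorities, however, prevent any one student from searching much longer than $n/d$ steps. We can therefore set aside nearly $d$ students at little cost, and the remaining market clears at an average rank of about $\log(n/d)$.

Our second result shows that a single common lottery attains this bound (Theorem 2). Independent lotteries lose almost the entire average rank (Corollary 1). For example, if $d=n^{a}$ with $0<a<1$, the recoverable share of DA's average rank tends to $a$ under single tie-breaking and to one under multiple tie-breaking. No rule brings this share below $a$.

## 2. Related Literature

**The cost of ties.** Erdil and Ergin (2008) introduce stable improvement cycles and study their effect by simulation. Abdulkadiroğlu, Pathak and Roth (2009) measure the effect in New York and Boston. They also prove, in a model with outside options, that no strategy-proof mechanism dominates DA under any tie-breaking rule. Aziz, Biró, Csáji and Demeulemeester (2026) study ex ante improvements. To our knowledge, no earlier work determines the asymptotic size of the loss under a single lottery or bounds it over all rules.

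**Comparing lotteries.** Ashlagi, Nikzad and Romm (2019), Ashlagi and Nikzad (2020) and Arnosti (2023) compare the rank distributions produced by single and multiple lotteries. Their main models have no priorities, and in that case a single lottery is Pareto efficient. Castera, Loiseau and Pradelski (2025) study correlated tie-breakers with priority classes. We instead measure the distance from DA's outcome to the best stable matching that dominates it.

**Improving on DA in random markets.** The closest papers assume independent, uniformly random, strict priorities. Ortega, Ziegler, Arribillaga and Zhao (2024) show that almost all students can be improved. We use their device of bounding the probability that a long stream of applications misses a fixed set of schools and then taking a union bound over sets.

Ortega, Zhao and Ziegler (2026) show that the efficiency-adjusted mechanism of Kesten (2010) has expected average rank at most $4\log\log n+O(1)$. Like them, we remove under-demanded schools one at a time, following Tang and Yu (2014). Our statement about multiple tie-breaking is a close relative of their theorem. The new difficulty here is that a tie-breaking rule can produce arbitrary strict priorities, and our lower bound needs an exact leading constant.

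**Techniques.** The analysis of DA through independent repeated applications is due to Wilson (1972) and Knuth (1976). The approximation of admission chances by an exponential in the number of higher-priority applications appears in Arnosti's (2022) continuum model. We combine it with the sampling argument of Althöfer (1994) and Lipton and Young (1994). The resulting Proposition 1 is in the spirit of the container method (Balogh, Morris and Samotij, 2015; Saxton and Thomason, 2015).

## 3. Model

There is a set $I$ of $n$ students and a set $S$ of $n$ schools, each with one seat. Students' strict preferences are independent and uniformly random, and $\mathrm{rk}_i(s)\in\{1,\dots,n\}$ is the rank that $i$ gives to $s$. Each school has a weak priority order. A student *has priority* at a school if she is outside its lowest class. Let $N_i$ be the set of schools at which $i$ has priority.

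A matching $\nu$ is a bijection from $I$ to $S$, with average rank
$$R(\nu)=\frac1n\sum_i \mathrm{rk}_i(\nu_i).$$
It is *stable* if no student prefers a school whose occupant belongs to a strictly lower class there. It *weakly dominates* $\mu$ if no student is worse off under $\nu$ than under $\mu$.

A *tie-breaking rule* refines each weak order into a strict order $\rhd_s$. It may be random and may depend on the priorities, but it is independent of preferences. *Single tie-breaking* (STB) resolves all ties by one random order. *Multiple tie-breaking* (MTB) draws an independent uniform order at each school. We write $\mu$ for the DA outcome and $r_i=\mathrm{rk}_i(\mu_i)$.

**Definition 1.** The *cost of tie-breaking* is
$$G=R(\mu)-\min\{R(\nu):\ \nu\text{ is stable and weakly dominates }\mu\}.$$
Let $G^+\ge G$ be the same quantity with the stability requirement dropped.

We use one classical fact. Under strict priorities, in any market with at least as many schools as students, DA's outcome is stable and weakly dominates every stable matching (Gale and Shapley, 1962). In a market with spare seats, stability also requires that no student prefers a vacant school.

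Throughout, $L=\log n$, and $H_m$ is the $m$-th harmonic number. "With high probability" means with probability tending to one, uniformly over the priorities and rules considered. Inequalities are asserted for large $n$.

### 3.1 Dispersed Priorities

**Assumption 1.** For some $d$ with $L^7\le d\le n/L^6$, all distinct students $i$ and $g$ satisfy
$$d/2\le |N_i|\le 2d\qquad\text{and}\qquad |N_i\cap N_g|\le d/L^5 .$$

The order among students who have priority at a school is unrestricted. If each student has priority at each school independently with probability $d/n$, with $d$ in this range, Chernoff bounds show that Assumption 1 holds with high probability.

### 3.2 The Application Process

Give each student an infinite sequence of independent uniform schools, and let her preference be the order of first appearance. Students enter one at a time. The currently unassigned student applies to the next school in her sequence, and repeated applications are rejected. This process yields $\mu$ (McVitie and Wilson, 1971; Knuth, 1976). Given the past, each application goes to a uniformly random school.

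Let $x_i\ge r_i$ be the number of applications made by $i$, and let $X=\sum_i x_i$. *Phase $m$* is the period during which exactly $m$ schools are vacant. Its length $X_m$ is geometric with mean $n/m$, and the lengths are independent. Thus $X/n$ has mean $H_n$ and variance less than 2. With high probability,
$$n(L-\log L)\le X\le n(L+\log L)\le 2nL. \tag{1}$$

We use two standard Chernoff bounds for adapted trials.

* **(C1)** If each of at most $N$ trials succeeds with conditional probability at most $p$, and $t\ge 6Np$, then at least $t$ succeed with probability at most $2^{-t}$.
* **(C2)** If each of $N$ trials succeeds with conditional probability at least $p$, and $Np\ge50L$, then at most $13L$ succeed with probability at most $n^{-13}$.

When the bound on $p$ holds only up to a stopping time, we apply these to the trials made before that time.

## 4. Quantifying the Cost of Tie-Breaking

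**Theorem 1.** *Under Assumption 1, every tie-breaking rule satisfies, with high probability,*
$$G\ \ge\ \log d-16\log\log n .$$

### 4.1 Proof of Theorem 1

We condition on the outcome of the tie-breaking rule, so the strict orders $\rhd_s$ are fixed. The proof has three steps.

1. No student has a very large rank, and few schools reject a student with priority.
2. DA's ranks are bounded by one of a small number of vectors fixed in advance.
3. Removing under-demanded schools yields a large improvement. Step 2 makes the union bound in this step sharp enough.

**Bounding Ranks and Contested Schools.** Call a school *contested* if, during DA, it rejects a student who has priority there.

**Lemma 1.** *Under Assumption 1, with high probability:*

1. *at most $144d/L^3$ schools are contested;*
2. *every student is accepted at most $13L$ times and makes at most $201Ln/d$ applications;*
3. *$R(\mu)\ge L-\log L-1$.*

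*Proof.* By (1), it suffices to consider the first $2nL$ applications. Put $\Delta=d/L^5$. A school in $N_i$ becomes *marked for $i$* when another student with priority there applies to it. Each application marks a school for $i$ with probability at most $\Delta/n$. By (C1) and a union bound, with high probability fewer than $12L\Delta$ schools are ever marked for any one student.

While that bound holds, an application goes to a school already marked for the applicant with probability at most $12L\Delta/n$. By (C1), with high probability there are fewer than $144L^2\Delta$ such applications. A contested school has two applicants with priority, so it receives one of these applications. This proves part 1.

An application displaces a given student with probability at most $1/n$. By (C1), with high probability every student is displaced fewer than $12L$ times, and so is accepted at most $13L$ times.

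An unassigned student $i$ is accepted by any school in $N_i$ that is not marked for her. There are at least $d/2-12L\Delta\ge d/4$ such schools, so each of her applications is accepted with probability at least $d/(4n)$. Applying (C2) to her first $\lceil 200Ln/d\rceil$ applications proves part 2.

Finally, let $u=201Ln/d$. While part 2 holds, an application is a repeat with probability at most $u/n$. By (C1), with high probability there are fewer than $12Lu=o(n)$ repeats. Since $nR(\mu)$ equals $X$ minus the number of repeats, part 3 follows from (1). ∎

**Forecasting Who Has a Large Rank.** The next two propositions hold for arbitrary strict priorities and do not use Assumption 1.

**Proposition 1.** *There is a family $\mathcal C$ of at most $\exp(6L^4)$ vectors $c\in\mathbb R_+^I$, depending only on the strict priorities, with two properties. Every $c\in\mathcal C$ satisfies $\sum_i c_i\le nL^{12}$. With high probability, some $c\in\mathcal C$ satisfies $r_i\le c_i$ for all $i$.*

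Define the *load* that $i$ faces at $s$ by
$$\lambda_{is}=\frac1n\sum_{g\,\rhd_s\, i}x_g .$$
It counts the applications made, to any school, by the students whom $s$ ranks above $i$. A *forecast* is a fixed array $\theta\in[0,2L]^{I\times S}$. It is *accurate* if $|\theta_{is}-\lambda_{is}|\le1$ for all $i$ and $s$. Given $\theta$, put
$$a_i=\frac1n\sum_s e^{-\theta_{is}} .$$
Lemmas 3 and 4 below say that $1/a_i$ predicts the length of $i$'s search.

**Lemma 2.** *There is a family $\Theta$ of at most $\exp(6L^4)$ forecasts, depending only on the strict priorities, that contains an accurate forecast whenever $X\le2nL$.*

*Proof.* Let $K=\lceil5L^3\rceil$. For each integer $0<y\le 2nL$ and each list of students $g_1,\dots,g_K$, include the forecast
$$\theta_{is}=\frac{y}{nK}\,\bigl|\{k:g_k\rhd_s i\}\bigr| .$$
There are at most $2nL\,n^K\le\exp(6L^4)$ of these.

Given a realization with $X\le2nL$, take $y=X$ and draw the $g_k$ independently with probabilities $x_g/X$. Then $\theta_{is}$ has mean $\lambda_{is}$. By Hoeffding's inequality, it errs by more than 1 with probability at most $2\exp(-K/(2L^2))\le2n^{-5/2}$. There are $n^2$ pairs $(i,s)$, so some list gives an accurate forecast. ∎

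**Lemma 3.** *For every forecast $\theta$, student $i$ and positive integer $c<n$,*
$$\Pr(\theta\text{ is accurate and }r_i>c)\le \exp(-c\,a_i/e^2).$$

*Proof.* Condition on $i$'s sequence, and let $s_1,\dots,s_c$ be her $c$ favourite schools. Say that $s_k$ is *hit* when a student $g\rhd_{s_k}i$ applies to it. If $r_i>c$, all these schools are hit.

Give $s_k$ a budget of $\lfloor n(\theta_{is_k}+1)\rfloor$. Reduce it by one whenever a student $g\rhd_{s_k}i$ applies anywhere. Stop the process before any application that would make a budget negative. If $\theta$ is accurate, this never happens.

Let $q_k=0$ if $s_k$ has been hit. Otherwise let $q_k=(1-1/n)^{b_k}$, where $b_k$ is its remaining budget. We claim that $M=\prod_k(1-q_k)$ is a supermartingale.

Applications by $i$ leave $M$ unchanged. For an application by $g\ne i$, let
$$A=\{k:g\rhd_{s_k}i,\ q_k>0\},\qquad u_k=1-\frac{q_k}{1-1/n}\in[0,1]\quad(k\in A).$$
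The factor indexed by $k\in A$ becomes 1 if the application goes to $s_k$, and becomes $u_k$ otherwise. The expected product of these factors is
$$\prod_{k\in A}u_k+\sum_{k\in A}\frac{1-u_k}{n}\prod_{l\in A\setminus\{k\}}u_l\ \le\ \prod_{k\in A}\Bigl(u_k+\frac{1-u_k}{n}\Bigr)=\prod_{k\in A}(1-q_k).$$
The other factors do not change, which proves the claim.

On the event in the lemma, $M$ ends at 1. Initially $q_k\ge e^{-\theta_{is_k}-2}$, because $\theta_{is_k}\le 2L$. The conditional probability of the event is therefore at most $\prod_k(1-e^{-\theta_{is_k}-2})$. The set $\{s_1,\dots,s_c\}$ is a uniformly random $c$-subset of $S$. By Maclaurin's inequality, the mean of this product is at most $(1-a_i/e^2)^c$. ∎

**Lemma 4.** *For every forecast $\theta$, set $B\subseteq I$ and positive numbers $(y_i)_{i\in B}$,*
$$\Pr(\theta\text{ is accurate and }x_i\le y_i\text{ for all }i\in B)\le\prod_{i\in B}e^2y_ia_i .$$

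*Proof.* Fix distinct schools $s_i$ and positive integers $p_i\le y_i$ for $i\in B$. Consider the event that $\theta$ is accurate and that, for every $i\in B$, her $p_i$-th application is her last and goes to $s_i$. On this event, no student $g\rhd_{s_i}i$ ever applies to $s_i$.

Let $w(g)=|\{i\in B:g\rhd_{s_i}i\}|$. Start with $M=1$ and update it at each application.

* At the $p_i$-th application of a student $i\in B$, multiply $M$ by $n$ if the application goes to $s_i$, and by 0 otherwise.
* At any other application, made by $g$, multiply $M$ by $e^{w(g)/n}$ if the application avoids the $w(g)$ schools $s_i$ with $g\rhd_{s_i}i$, and by 0 otherwise.

Each multiplier has conditional mean at most 1, so the final value of $M$ has mean at most 1.

Summing $w(g)/n$ over all applications gives $\sum_{i\in B}\lambda_{is_i}$. Applications of the first kind contribute at most $|B|$ to this sum. On our event, $M$ therefore ends at no less than $\prod_{i\in B}n\,e^{\theta_{is_i}-2}$. By Markov's inequality, the event has probability at most $\prod_{i\in B}e^{2-\theta_{is_i}}/n$. Summing over the $s_i$ and $p_i$ proves the lemma. ∎

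*Proof of Proposition 1.* For $\theta\in\Theta$, let $t_i=\min\{n,1/a_i\}\ge1$ and $c_i=2L^5t_i$. Let $\mathcal C$ consist of those resulting vectors whose sum is at most $nL^{12}$.

If $\lceil L^5t_i\rceil\ge n$, then $r_i\le c_i$ trivially. Otherwise $t_i=1/a_i$, and Lemma 3 bounds the probability that $\theta$ is accurate and $r_i>c_i$ by $\exp(-L^5/e^2)$. A union bound over $\Theta$ and $I$ shows that, with high probability, $r_i\le c_i$ for every $i$ and every accurate $\theta\in\Theta$.

To bound the sum, divide the students into the groups $B_l=\{i:2^l\le t_i<2^{l+1}\}$. At most $2L$ of these are nonempty. Call a group *large* if $|B_l|\ge L^5$.

Apply Lemma 4 with $y_i=t_i/e^5$, so that $e^2y_ia_i\le e^{-3}$. For a large group, the probability that $\theta$ is accurate and at least half the members have $x_i\le y_i$ is at most
$$2^{|B_l|}e^{-3|B_l|/2}\le \exp(-0.8L^5).$$
With high probability, this happens for no $\theta\in\Theta$ and no large group. In that case, under every accurate forecast, each large group satisfies $\sum_{B_l}t_i\le4e^5\sum_{B_l}x_i$. Each remaining group contributes at most $nL^5$ to $\sum_i t_i$. By (1),
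$$\sum_it_i\le 8e^5nL+2nL^6\le3nL^6 .$$
Hence $\sum_ic_i\le6nL^{11}\le nL^{12}$ for every accurate forecast in $\Theta$. Lemma 2 and (1) supply such a forecast with high probability. ∎

**Removing Under-Demanded Schools.** We now construct the improvement. It leaves a prescribed small set of students untouched, which will later give stability.

**Proposition 2.** *Fix strict priorities and an integer $j$ with $L^4\le j\le n/2$. With high probability, the following holds for every $E\subseteq I$ with $|E|\le j/L$. Some matching $\nu$ weakly dominates $\mu$, agrees with $\mu$ on $E$, and satisfies*
$$R(\nu)\le\log\frac nj+13\log L+\frac{2j}{n}\max_ir_i .$$

*Proof.* Let $T=\mu(E)$. We construct sets $F_k$ of students and $Z_k$ of schools, each of size $k$, starting from $F_0=Z_0=\emptyset$. Let $\nu^k$ be the DA outcome for the students $I\setminus(E\cup F_k)$ and the schools $S\setminus T$. We maintain two properties: the schools left vacant by $\nu^k$ are exactly $Z_k$, and all its students are at least as well off as under $\mu$. Both hold for $k=0$, because the restriction of $\mu$ is stable in that market under the strict priorities.

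In the run that produces $\nu^k$, suppose the last application is made by $f$ to $z$. School $z$ was vacant until then, so $f$ is its only applicant. Assign $f$ to $z$ permanently, and set $F_{k+1}=F_k\cup\{f\}$ and $Z_{k+1}=Z_k\cup\{z\}$.

Deleting $f$ from $\nu^k$ leaves a stable matching of the next market, since nobody else prefers $z$ to her own school. Thus $\nu^{k+1}$ weakly dominates it. In particular, no remaining student applies to $Z_{k+1}$. By counting, $Z_{k+1}$ is exactly the vacant set, so both properties persist.

Stop at $k=j$, and write $F=F_j$ and $Z=Z_j$. Let $\nu$ combine $\mu$ on $E$, the permanent assignments on $F$, and $\nu^j$ on everyone else. It weakly dominates $\mu$. The students in $E\cup F$ contribute at most $2j\max_ir_i$ to its total rank.

The remaining students contribute at most the number of applications in their own run, in which schools in $T$ reject everyone. We show that, with high probability, this number is less than
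$$w=\bigl\lfloor n\bigl(\log(n/j)+13\log L\bigr)\bigr\rfloor$$
for every $E$. Suppose the conclusion of Proposition 1 holds and the bound fails for some $E$. Then, for some $c\in\mathcal C$ and some choice of $E,T,F,Z$, both of the following occur:

* **(a)** every $f\in F$ has a school of $Z$ among her $c_f$ favourites;
* **(b)** the run of the students outside $E\cup F$ has at least $w$ applications, and none of the first $w$ goes to $Z$.

Fix $c$ and the four sets. Events (a) and (b) depend on disjoint groups of students, so they are independent. Their probabilities are at most $\prod_{f\in F}(c_fj/n)$ and $e^{-wj/n}$, respectively. Summing the first bound over $F$ gives at most
$$\frac1{j!}\Bigl(\frac jn\sum_ic_i\Bigr)^{j}\le(eL^{12})^j .$$
There are at most $e^{6j}$ choices of $c$, at most $e^{3j}$ choices of $(E,T)$, and at most $(en/j)^j$ choices of $Z$. The total probability is at most
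$$\Bigl(e^{11}L^{12}\,\frac nj\,e^{-w/n}\Bigr)^{j}\le\Bigl(\frac{e^{12}}{L}\Bigr)^{j}\longrightarrow0 .\qquad∎$$

*Proof of Theorem 1.* Let $j=\lfloor d/L\rfloor$, and let $E$ be the set of students whom $\mu$ assigns to contested schools. By Lemma 1, with high probability $|E|\le j/L$ and $j\max_ir_i\le201n$. Proposition 2 then gives a matching $\nu$ that weakly dominates $\mu$, agrees with it on $E$, and satisfies
$$R(\nu)\le\log(n/d)+14\log L+O(1).$$

This matching is stable for the coarse priorities. A student who prefers $s$ to her school under $\nu$ also prefers it to her school under $\mu$, and so was rejected by $s$ during DA. If $s$ is not contested, she belongs to its lowest class and has no claim. If $s$ is contested, it has the same occupant as under $\mu$, and $\mu$ is stable.

Subtracting the bound on $R(\nu)$ from part 3 of Lemma 1 gives $G\ge\log d-15\log L-O(1)$. ∎

### 4.2 A Single Lottery Attains the Bound

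The matching upper bound does not need dispersion. It also applies to Pareto improvements that violate priorities.

**Theorem 2.** *Suppose $|N_i|\le D$ for all $i$, where $D\ge3$. Under STB,*
$$\mathbb E[G^+]\le\log D+\log\log D+C$$
*for an absolute constant $C$. Moreover, for any sequence $\omega_n\to\infty$, with high probability $G^+\le\log D+\log\log D+\omega_n$.*

*Proof.* Fix the lottery. Label the students from best lottery number to worst as $n,n-1,\dots,1$, and let them enter in that order. Student $m$ thus enters at the start of phase $m$. Let $V_m$ be the set of the $m$ schools vacant at that moment, and put $m_0=\lceil D\log D\rceil$. If $m_0\ge n$, the bound $G^+\le X/n$ suffices, so assume $m_0<n$.

**Step 1: Decomposing the gain.** A student's *opening* applications are those up to and including her first acceptance. All others are *secondary*. Let $Y_m$ count the secondary applications in phase $m$.

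An entering student has a worse lottery number than everyone present. She can therefore be accepted only at a vacant school or at one where she has priority. She displaces someone with probability at most $D/m$, and the rest of the phase then has mean length $n/m$. Hence
$$\sum_{m>m_0}\mathbb E[Y_m]\le\sum_{m>m_0}\frac{Dn}{m^2}\le n. \tag{2}$$

Let $\nu$ weakly dominate $\mu$. Call $m$ a *winner* if $\nu_m$ rejected one of her opening applications. The rank of a student who is not a winner improves by at most her number of secondary applications. The rank of a winner $m$ improves by at most $X_m$ more. Therefore
$$n\bigl(R(\mu)-R(\nu)\bigr)\le\sum_{m\le m_0}X_m+\sum_{m>m_0}Y_m+\sum_{\text{winners }m>m_0}X_m. \tag{3}$$

**Step 2: Few students can cross a lottery threshold.** Fix $b$. Let $h_b$ count the applications in phases $b,\dots,1$ that go to a school where the applicant has priority. By Wald's identity, $\mathbb E[h_b]\le DH_b$. We claim that, under any such $\nu$, at most $2h_b$ students $m\le b$ receive a school outside $V_b$.

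Call the students $m>b$ *early* and the others *late*. Since $|V_b|=b$, the number in question equals the number of early students whom $\nu$ assigns to $V_b$. Each of them applied to her $\nu$-school during DA. It therefore suffices to count the schools of $V_b$ that ever receive an application from an early student.

From phase $b$ onward, consider the maximal time intervals during which the unassigned student is early. Each begins when a late student displaces an early one, which requires the late student to have priority. There are thus at most $h_b$ intervals.

When a school of $V_b$ first receives an early applicant, it is vacant or held by a late student. If it accepts her, an interval ends. If it rejects her, its late occupant has priority there, so the school has received one of the $h_b$ applications. Each case accounts for at most $h_b$ schools, which proves the claim.

**Step 3: Winners within a band.** Consider the winners in a band $a<m\le b$. A winner $m$ has $\nu_m\notin V_m$, so either $\nu_m\in V_b\setminus V_m$ or $\nu_m\notin V_b$.

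In the first case, some application in phase $m$ goes to $V_b\setminus V_m$, a set of $b-m$ schools. Given the state at the start of the phase and $X_m$, the first $X_m-1$ applications are uniform over the $n-m$ occupied schools. Also $\mathbb E[X_m(X_m-1)]=2n(n-m)/m^2$. The expectation of $X_m$ on this event is therefore at most $2n(b-m)/m^2$. These winners contribute at most
$$\frac{2n(b-a)^2}{a^2} \tag{4}$$
in expectation to the last sum in (3).

By Step 2, there are at most $2h_b$ winners of the second kind. By the Cauchy–Schwarz inequality, they contribute at most $\bigl(2h_b\sum_{a<m\le b}X_m^2\bigr)^{1/2}$. Since $\mathbb E[X_m^2]\le2n^2/m^2$, this has expectation at most
$$\frac{2n}{a}\sqrt{DH_b\,(b-a)}. \tag{5}$$
The random quantities bounded in (4) and (5) do not depend on $\nu$.

**Step 4: Summing over bands.** For each $k\ge0$ with $u=2^km_0<n$, let $t=\lceil2^{k/2}\rceil$. Divide $(u,\min\{2u,n\}]$ into at most $t$ bands, each of length at most $2u/t$. We have $H_{2u}\le(k+4)\log D$, so $DH_{2u}/u\le(k+4)2^{-k}$. Over these bands, (4) and (5) add up to at most
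$$\frac{8n}{t}+n\sqrt{\frac{8tDH_{2u}}{u}}\ \le\ 8n\,2^{-k/2}+4n\sqrt{(k+4)2^{-k/2}} .$$
The sum over $k$ is $O(n)$. Together with (2) and (3), this gives
$$G^+\le\frac1n\sum_{m\le m_0}X_m+W,\qquad W\ge0,\quad \mathbb E[W]=O(1).$$
The first term has mean $H_{m_0}=\log D+\log\log D+O(1)$ and variance less than 2. This proves the bound on the expectation. Chebyshev's and Markov's inequalities give the second assertion. ∎

### 4.3 Single versus Multiple Tie-Breaking

**Corollary 1.** *Under Assumption 1, with high probability,*
$$G=\log d+O(\log\log n)\ \text{ under STB},\qquad G=\log n+O(\log\log n)\ \text{ under MTB}.$$
*STB minimizes the cost of tie-breaking among all rules, up to an additive $O(\log\log n)$.*

*Proof.* The statements about STB follow from Theorem 1 and from Theorem 2 with $D=2d$.

For MTB, (1) and (C1) show that two bounds hold with high probability. Every school receives fewer than $12L$ applications, and fewer than $24Ld\le n/4$ applications go to schools where the applicant has priority. Until a student has made $n/4$ applications, at least half of all schools are therefore new to her and have had no applicant with priority.

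Reveal each school's lottery only through the relative order of its applicants. Such a school then accepts her with conditional probability at least $1/(13L)$. Each of her applications is thus accepted with probability at least $1/(26L)$. By (C2) and the bound of $13L$ acceptances in Lemma 1, $\max_ir_i=O(L^2)$ with high probability.

Apply Proposition 2, conditionally on the lotteries, with $j=\lfloor n/L^2\rfloor$ and with $E$ as in the proof of Theorem 1. Lemma 1 gives $|E|\le j/L$. We obtain a stable $\nu$ that weakly dominates $\mu$ and has $R(\nu)=O(\log L)$. By (1) and Lemma 1, $R(\mu)=L+O(\log L)$, and the result follows. ∎

When priorities are assigned independently with probability $d/n$, the STB formula and its optimality hold for all $1\le d\le n/L^6$. For $d<L^7$, (C1) allows us to take $D=6L^7$ in Theorem 2, and the lower bound is trivial.

### 4.4 Scope and Interpretation

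The cost of tie-breaking measures what a rule leaves unclaimed, which differs from the welfare it delivers. Under Assumption 1, every rule gives DA an average rank of $\log n+O(\log\log n)$. STB is optimal in the sense that its outcome is closest to being undominated among stable matchings.

For a district willing to implement stable improvements, the comparison reverses. The best improvement of STB has average rank $\log(n/d)+O(\log\log n)$, whereas the best improvement of MTB has average rank $O(\log\log n)$. These comparisons take reported preferences as given.

The results are asymptotic, and the error terms are too large to support numerical predictions for an actual district. They concern balanced markets with unit capacities and uniform preferences. Theorem 2 covers every priority structure. Theorem 1 does not cover structures in which many students share the same priority schools, or in which $d$ exceeds $n/\log^6 n$.

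## 5. Conclusion

With dispersed priorities at $d$ schools per student, breaking ties before seeing preferences costs at least about $\log d$ ranks per student. A single lottery costs that much and no more, while independent lotteries cost about $\log n$. The cost is unbounded even when each student has priority at a vanishing fraction of schools, and redesigning the lottery cannot remove it. Recovering it within DA requires resolving ties in a way that depends on students' preferences.
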